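\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\cat}{\mathsf{cat}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Sequential topological complexity of projective spaces]{On the second-order term of the sequential topological complexity of real projective spaces and symmetric products of non-orientable surfaces}
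\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\ge3$, we bound the difference $kn-\TC_k(P^n)$ from both sides in terms of the binary expansion of $n$. For almost all $n$, it lies between $\frac{2^{k+1}-2}{k+4/3}\log_2n$ and $\frac{2^{k+1}-2}{k}\log_2n$, up to $o(\log n)$. Under an explicit condition on the last digits of $n$, we find its exact leading term. The number $2^{k+1}-2$ is the degree of the chromatic class $v_k$, and both bounds come from height $k$ phenomena. It follows that, for almost all $n$, the difference initially increases with $k$, whereas the corresponding difference for the mod $2$ zero-divisor cup length never does. The same estimates hold for the symmetric products $SP^n(N_g)$ of non-orientable surfaces, and for the LS-category of the cofibers of their higher diagonals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

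The $k$-th sequential topological complexity $\TC_k(X)$ counts, with normalization $\TC_k(\mathrm{pt})=0$, the continuous rules needed to join any $k$ prescribed points of $X$ by a path \cite{Far,Ru}. Most of its known values are found by matching a zero-divisor cup length with a dimensional upper bound. This method fails for the real projective spaces $P^n$. Indeed, $\TC_2(P^n)$ is the immersion dimension of $P^n$ for $n\ne1,3,7$ \cite{FTY}. If $\alpha(n)$ is the number of ones in the binary expansion of $n$, Milgram's immersions \cite{Mil} and Davis's nonimmersions \cite{Dav84} place $2n-\TC_2(P^n)$ between roughly $\alpha(n)$ and $6\alpha(n)$ for most $n$.

Much less is known for $k\ge3$. The mod $2$ zero-divisor cup length $\zcl_k(P^n)$ was studied in \cite{CAG} and computed in \cite{Dav18}. Gonz\'alez and Jauhari \cite{GJ} extended the computation to the symmetric products $SP^n(N_g)$ of closed non-orientable surfaces, which include $SP^n(N_1)\cong P^{2n}$. These results determine $\TC_k$ when the cup length reaches the dimensional bound, and \cite{CAC} studies when that bound is attained. For fixed $k\ge3$, we know of no earlier upper bound for $\TC_k(P^n)$ whose distance from $kn$ is unbounded.

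In this paper, we estimate the \emph{deficiency}
\[
\delta_k(n):=kn-\TC_k(P^n)
\]
from both sides. The answer involves an analogue of $\alpha(n)$ and an error term.

\begin{definition}
Write $\{y\}$ for the fractional part of $y$. For $k,n\ge2$ and $j\ge0$, put
\[
\beta_k(n;j):=\#\left\{i>j\ \middle|\ \left\{\frac n{2^i}\right\}\ge1-\frac1k\right\},\qquad \beta_k(n):=\beta_k(n;0).
\]
Let $\lambda_k(n)$ be the least $\lambda\ge1$ such that no multiple of $2^\lambda$ lies within $(\log n)^2$ of $kn$.
\end{definition}

Thus $\beta_2=\alpha$. For almost all $n$, we have $\beta_k(n)\sim\frac1k\log n$ and $\lambda_k(n)=O(\log\log n)$.

\begin{thm}\label{main}
For each $k\ge3$, there is a constant $C$ such that the following hold for all $n\ge2$ and $j\ge0$.
\begin{enumerate}[(A)]
\item $\delta_k(n)\le(2^{k+1}-2)\,\beta_k(n)+C\lambda_k(n)$.
\item $\delta_k(n)\ge\min\left\{(2^{k+1}-2)\,\beta_k(n;j),\ (2^k-2)\,(j+\beta_k(n;j))\right\}-C\lambda_k(n)$.
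\end{enumerate}
\end{thm}

Part (A) and its proof are also valid for $k=2$, where it is a weak form of Davis's nonimmersion theorem. Taking $j=0$ in (B) already determines $\delta_k(n)$ up to a factor of at most $7/3$ and the error term. Other choices of $j$ do better.

\begin{corollary}\label{typical}
Let $k\ge3$ and $\kappa_k:=2^k/(2^k-2)\le4/3$.
\begin{enumerate}[(i)]
\item For almost all $n$,
\[
\frac{2^{k+1}-2}{k+\kappa_k}-o(1)\ \le\ \frac{kn-\TC_k(P^n)}{\log n}\ \le\ \frac{2^{k+1}-2}{k}+o(1).
\]
\item If $\{n/2^i\}<1-1/k$ for all $1\le i\le\lceil\frac43\beta_k(n)\rceil$, then
\[
\TC_k(P^n)=kn-(2^{k+1}-2)\,\beta_k(n)+O(\lambda_k(n)).
\]
\item For almost all $n$, we have $\delta_2(n)<\delta_3(n)<\cdots<\delta_k(n)$.
\end{enumerate}
\end{corollary}

The ratio of the two bounds in (i) tends to $1$ as $k$ grows. We do not determine where the truth lies between them for a fixed $k$. Part (ii) shows that the coefficient in (A) is optimal, see Remark~\ref{sharp}. Part (iii) says that $\TC_{k+1}(P^n)-\TC_k(P^n)<n$ for almost all $n$. Mod $2$ cohomology suggests the opposite, since $kn-\zcl_k(P^n)$ is non-increasing in $k$ \cite{CAG,Dav18}.

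Let $C_{\Delta_kX}$ be the cofiber of the diagonal $X\to X^k$. Our estimates extend to both invariants considered in \cite{GJ}.

\begin{corollary}\label{SP}
Fix $k\ge3$ and $g\ge1$. Each of the numbers
\[
2nk-\TC_k(SP^n(N_g))\qquad\text{and}\qquad 2nk-\cat(C_{\Delta_kSP^n(N_g)})
\]
satisfies the bounds stated for $\delta_k(2n)$ in Theorem~\ref{main}, with $C$ depending on $k$ and $g$. In particular, for almost all $n$, both lie between $\bigl(\frac{2^{k+1}-2}{k+\kappa_k}-o(1)\bigr)\log n$ and $\bigl(\frac{2^{k+1}-2}{k}+o(1)\bigr)\log n$.
\end{corollary}

The corollaries are deduced in Section~\ref{sec:cons}. Section~\ref{sec:digits} shows that $\beta_k$ essentially measures the divisibility by $2$ of long products of integral zero-divisors. Part (A) is proved in Section~\ref{sec:lower}, and part (B) in Sections~\ref{sec:homotopy} and~\ref{sec:upper}.

\subsection*{Notations and conventions}
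Logarithms are to base $2$, and $\nu$ is the $2$-adic valuation. ``Almost all'' means outside a set of density zero. We write $\F_2$ for the field with two elements and $\Z_2$ for the $2$-adic integers. Ordinary cohomology has coefficients in $\F_2$, and $\Ext$ is taken over the Steenrod algebra. A spectrum is $d$-connective if its homotopy vanishes below degree $d$. Implied constants may depend on $k$.

\section{Preliminaries and related work}

\subsection{Coverings and sequential topological complexity}
Let $X$ be a closed manifold with abelian fundamental group $\pi$. Let $\sigma_k(X)$ be the sectional category of the regular covering of $X^k$ with group $\pi^k/\pi$. By \cite{Sch}, $\sigma_k(X)\le m$ if and only if the classifying map $X^k\to B(\pi^k/\pi)$ deforms into the $m$-skeleton.

\begin{lemma}\label{cover}
If the universal cover of $X$ is $(c-1)$-connected, with $c\ge2$, then
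\[
\sigma_k(X)\le\TC_k(X)\le\max\{\sigma_k(X),\,k\dim X-c+1\}
\]
and $\sigma_k(X)\le\cat(C_{\Delta_kX})\le\TC_k(X)+1$.
\end{lemma}

\begin{proof}
The fibration defining $\TC_k(X)$ factors through the covering, which gives the first inequality. On fibers, the factorization is the $(c-1)$-connected map $(\Omega X)^{k-1}\to\pi^{k-1}$. The induced map of $(m+1)$-fold joins is $(m+c-1)$-connected. So sections of the fiberwise joins lift when $k\dim X\le m+c-1$, and Schwarz's criterion \cite{Sch} gives the second inequality. The classifying map is null on the diagonal, so the covering is pulled back from $C_{\Delta_kX}$. This gives the third inequality. The last is \cite[Theorem~2.2]{GJ}.
\end{proof}

Put $\sigma_k(n):=\sigma_k(P^n)$, which is non-decreasing in $n$. We will prove the following form of the main theorem.

\begin{thm}\label{tech}
Fix $k\ge3$ and $B\ge0$. There is a constant $C$ such that, for $n,n'\ge2$ with $|n'-n|\le B$, the number $kn'-\sigma_k(n')$ satisfies the bounds stated for $\delta_k(n)$ in Theorem~\ref{main}. Bound \textup{(A)} holds for $k=2$ as well.
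\end{thm}

The right side of (B) is at most $O(\log n)$, so Theorem~\ref{main} follows from Theorem~\ref{tech} and Lemma~\ref{cover}. Finitely many $n$ can always be absorbed into $C$, so we assume that $n$ is large whenever convenient.

Throughout, $G=(\Z/2)^k$ acts on $(S^n)^k$, and $A$ is the quotient of $G$ by the diagonal $\Z/2$. The coordinate characters of $G$, viewed as complex representations, are $\xi_1,\dots,\xi_k$. A character is \emph{even} or \emph{odd} according to the number of $\xi_i$ it involves. The even ones are the characters of $A$, and they are generated by $\zeta_r=\xi_1\xi_r$ for $2\le r\le k$. Sums of characters denote direct sums.

\subsection{Comparison with earlier methods}
The proof of (A) descends from Davis's use of $BP\langle2\rangle$ in \cite{Dav84}, which Minowa \cite{Min} recently adapted to $\TC_2$ of lens spaces. That $k$ copies of $B\Z/2$ detect height $k$ goes back to Ravenel and Wilson's proof of the Conner--Floyd conjecture \cite{RW}. We replace explicit module calculations by Drinfeld's ring of level structures and a Hermite-type reduction of differential forms.

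The proof of (B) shows that the obstruction to motion planning has large Adams filtration and then applies vanishing lines. The filtration estimate imitates the construction of Teichm\"uller representatives. The vanishing lines come from \cite{AD,MW} and from J.~Smith's idempotent construction \cite{HS}. Applying that construction to projective spaces of representations is an idea of Kuhn and Lloyd \cite{KL}.

\section{Consequences and observations}\label{sec:cons}

\begin{ex}
Corollary~\ref{typical}~(i) gives the following ranges for $\delta_k(n)/\log n$, for almost all $n$.
\[
\begin{array}{c|cccc}
k&3&4&5&10\\\hline
\text{lower bound}&3.23&5.83&10.21&185.9\\
\text{upper bound}&4.67&7.51&12.41&204.7
\end{array}
\]
\end{ex}

\begin{proof}[Proof of Corollary~\ref{typical}]
Choose $n$ uniformly below $2^L$. The probability that a multiple of $2^\lambda$ lies within $L^2$ of $kn$ is $O(L^22^{-\lambda})$ for $\lambda\le L$. Hence $\lambda_k(n)=O(\log\log n)$ for almost all $n$. For $s\le i\le L$, the condition $\{n/2^i\}\ge1-1/k$ is decided by the $s$ digits preceding position $i$, except with probability $2^{-s}$. The law of large numbers for blocks of digits gives
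\[
\beta_k(n;\lfloor cL\rfloor)=\left(\tfrac{1-c}{k}+o(1)\right)L
\]
with probability tending to $1$, for each fixed $c\in[0,1]$. Taking $c=0$ in (A) and $c=\kappa_k/(k+\kappa_k)$ in (B) proves (i).

For (ii), take $j=\lceil\frac43\beta_k(n)\rceil$. Then $\beta_k(n;j)=\beta_k(n)$, and the minimum in (B) is its first term.

For (iii), the upper bound in (i) also holds for $k=2$. So it suffices to check that $\frac{2^{k+2}-2}{k+1+\kappa_{k+1}}>\frac{2^{k+1}-2}{k}$ for $k\ge2$. For $k=2$ this reads $\frac{42}{13}>3$. For $k\ge3$ it follows from $2k>k+1+\frac87$.
\end{proof}

\begin{remark}\label{sharp}
Let $n$ have $L$ digits, with the top third equal to $1$ and the rest made of blocks $000$ and $001$. Then $\beta_k(n)=L/3+O(1)$, and (ii) applies for large $L$. Such $n$ represent at least $2^{\lambda/3-1}$ residues modulo $2^\lambda$ for $\lambda\le L/2$, while only $O(L^2)$ residues allow $\lambda_k(n)>\lambda$. So we can arrange that $\lambda_k(n)=O(\log L)$, and the coefficient $2^{k+1}-2$ in (A) cannot be lowered.
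\end{remark}

\begin{proof}[Proof of Corollary~\ref{SP}]
Let $X=SP^n(N_g)$ with $n>g$. Its fundamental group is $\Z^{g-1}\oplus\Z/2$, and it is a bundle over the torus $T^{g-1}$ with fiber $P^{2n-g+1}$ \cite{DL}. The fiber includes the torsion subgroup of $\pi_1(X)$. Also, the classifying map of $X$ deforms into $T^{g-1}\times P^{2n}$. Therefore
\[
\sigma_k(2n-g+1)\le\sigma_k(X)\le\sigma_k(2n)+(g-1)(k-1).
\]
The universal cover of $X$ is $(2n-g)$-connected. Now apply Lemma~\ref{cover} and Theorem~\ref{tech}, and argue as for Corollary~\ref{typical}~(i).
\end{proof}

\section{Binary expansions}\label{sec:digits}

Fix $k\ge2$ and $h\ge1$. We will work with $P^{2h+1}$. For $i\ge0$, set
\[
h_i:=h\bmod2^i,\qquad w_i:=2^i-1-h_i,\qquad \varepsilon_i:=h_i-(k-1)w_i.
\]
The $w_i$ are non-decreasing, and $\varepsilon_i<0$ when $2^i>2h+1$. The $\varepsilon_i$ are the quantities that appear in Davis's formula for $\zcl_k(P^h)$ \cite{Dav18}. That formula takes their maximum, whereas we count the positive ones. For $q,j\ge0$, put
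\[
v(q,j):=\#\{i\ge j\mid\varepsilon_i>q\}.
\]
We use Kummer's theorem in the forms
\begin{equation}\label{kummer}
\nu\tbinom cb=\#\{i\mid b\bmod2^i>c\bmod 2^i\},\qquad \nu\tbinom{h+b}h=\#\{i\mid b\bmod2^i>w_i\}.
\end{equation}
Writing a multinomial coefficient in two ways gives
\begin{equation}\label{vander}
\nu\tbinom{c+c'}{c}+\nu\tbinom cb+\nu\tbinom{c'}{b'}\ \ge\ \nu\tbinom{c+c'}{b+b'}.
\end{equation}
For a tuple $b=(b_2,\dots,b_k)$ of non-negative integers, let $|b|=\sum b_r$.

\begin{lemma}\label{carries}
\begin{enumerate}
\item Suppose $h-q-(k-1)w_j\le|b|\le h$. If $i\ge j$ and $\varepsilon_i>q$, then $b_r\bmod2^i>w_i-w_j$ for some $r$.
\item There is a tuple $b$ with $|b|=h$ and $\sum_r\nu\binom{h+b_r}h=v(0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s=h-|b|$. The hypotheses give $h_i-s>(k-1)(w_i-w_j)\ge0$. Hence $|b|\bmod2^i=h_i-s$, and $\sum_r(b_r\bmod2^i)\ge h_i-s>(k-1)(w_i-w_j)$.

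(2) Call level $i$ \emph{bad} if $\varepsilon_i>0$, and say that $b_r$ \emph{carries} at level $i$ if $b_r\bmod2^i>w_i$. By (1) and \eqref{kummer}, it suffices to find $b$ in which only $b_k$ carries, and only at bad levels. We prove the following by induction on $i$.

\smallskip\noindent\emph{Let $\rho\ge0$ with $\rho\equiv h\pmod{2^i}$. Assume that $\rho=h_i$ or $\rho\le(k-1)w_i$. Then $\rho=|b|$ for a tuple with entries below $2^i$ that has the required property at all levels up to $i$.}\smallskip

If $\rho\le(k-1)w_i$, then level $i$ is not bad, since $h_i\le\rho$. The case $i=0$ is trivial. Let $\rho$ be given at level $i+1$.

If level $i+1$ is bad, then $\rho=h_{i+1}=h_i+2^i$ and $w_{i+1}=w_i$. Decompose $h_i$ by induction and add $2^i$ to $b_k$.

Otherwise $\rho\le(k-1)w_{i+1}$. If $w_{i+1}=w_i$, use the decomposition of $\rho$ at level $i$. Its entries are at most $w_i$, because that level is not bad. If $w_{i+1}=w_i+2^i$, write $\rho=h_i+2^is$. When $s\le k-2$, decompose $h_i$ and add $2^i$ to $s$ of the entries other than $b_k$. When $s\ge k-1$, decompose $\rho-(k-1)2^i\le(k-1)w_i$ and add $2^i$ to every entry. In each of these cases all entries are at most $w_{i+1}$.

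Finally, take $\rho=h$ and $i$ large.
\end{proof}

\begin{lemma}\label{compare}
Fix $B$. Let $n$ be large, $|n-2h|\le B$, and $\lambda=\lambda_k(n)$. Then $2\log\log n\le\lambda\le\log n+O(1)$, and $\nu(h-s)<\lambda$ for $0\le s\le(\log n)^2/3k$. Moreover,
\[
|v(q,j)-\beta_k(n;j)|\le\lambda\qquad\text{for }j\ge0\text{ and }0\le q\le(\log n)^2/3.
\]
\end{lemma}

\begin{proof}
The bounds on $\lambda$ are immediate, and $2k(h-s)$ lies within $(\log n)^2$ of $kn$. Now let $i\ge\lambda$ and
\[
y=k(n\bmod2^{i+1})-(k-1)2^{i+1}.
\]
Since $y\equiv kn\pmod{2^{i+1}}$, we have $|y|>(\log n)^2$. Likewise, $n$ is at distance more than $B$ from every multiple of $2^{i+1}$. Thus $n\bmod2^{i+1}=2h_i+n-2h$ and $2\varepsilon_i=y+O(1)$. So $\varepsilon_i>q$ if and only if $y\ge0$, that is, $\{n/2^{i+1}\}\ge1-1/k$. Only the levels $i<\lambda$ can be counted differently.
\end{proof}

\section{$k$-th zero-divisors at height $k$}\label{sec:lower}

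In this section $k\ge2$. In $\Z_2[[x_1,\dots,x_k]]$, put $t=x_1$ and $z_r=x_r-x_1$, and let $(z)=(z_2,\dots,z_k)$. Let $\varphi$ run over the $2^{k-1}$ subset sums of $z_2,\dots,z_k$, and define
\[
\Phi_0=\prod_{\varphi\ne0}\varphi,\qquad\Phi_1=\prod_\varphi(t+\varphi),\qquad\Phi=\Phi_0\Phi_1,\qquad D=\deg\Phi=2^k-1.
\]
Modulo $2$, $\Phi$ is the product of all non-zero linear forms. Write $\langle f\rangle$ for the coefficient of $(x_1\cdots x_k)^h$ in $f$. For a monomial of degree $kh$,
\begin{equation}\label{coef}
\Big\langle t^s\prod_rz_r^{c_r}\Big\rangle=\pm\prod_r\binom{c_r}h.
\end{equation}
In particular, this vanishes if some $c_r<h$.

\subsection{Reduction to commutative algebra}

\begin{proposition}\label{algebra}
There is a series $\Psi\equiv\Phi\pmod{(x_1,\dots,x_k)^{D+1}}$ with the following property. If $\sigma_k(2h+1)<2m$, then
\[
(z)^m\subset(2-\Psi,\,x_1^{h+1},\dots,x_k^{h+1}).
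\]
\end{proposition}

\begin{proof}
Let $E$ be the Morava $E$-theory of a height $k$ formal group over $\F_2$. It is an even commutative ring spectrum \cite{GH}. So is $\mathbf A=F((\C P^\infty)^k_+,E)$, and $\pi_0\mathbf A=E_0[[x_1,\dots,x_k]]$ is regular.

By \cite[Proposition~4.3]{Dr}, the ring $\cR$ of level $2$ structures is a quotient $\pi_0\mathbf A/I$. It is a regular local ring of dimension $k$ with parameters $x_1,\dots,x_k$. Over $\cR$, the series $[2](T)$ is a unit times the product of the factors $T-y$, where $y$ runs over the $2^k$ formal subset sums of the $x_i$. Comparing linear terms shows that $2$ is a unit times the product of the non-zero $y$. If $\mathfrak m$ is the maximal ideal, it follows that $2\equiv\Phi\pmod{\mathfrak m^{D+1}}$. Since $\Z_2[[x_1,\dots,x_k]]\to\cR$ is onto, we can write $2=\Psi$ in $\cR$ with $\Psi$ as stated. The ring $\Z_2[[x_1,\dots,x_k]]/(2-\Psi)$ is a regular local domain of dimension $k$, so it equals $\cR$.

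The ideal $I$ is generated by a regular sequence $(f_j)$. Put $\mathbf R=\bigotimes_{\mathbf A}\mathbf A/f_j$, so that $\pi_0\mathbf R=\cR$. Multiplication by $f_j$ on $\mathbf A/f_j$ is null, because the obstruction lies in $\pi_1(\mathbf A/f_j)=0$. Hence every element of $I$, in particular $[2](x_i)$, acts as zero on $\mathbf R$. For $X=(P^{2h+1})^k$, the Gysin cofiber sequences give
\[
F(X_+,E)\simeq\mathbf A/\big([2](x_i),\,x_i^{h+1}\mid 1\le i\le k\big).
\]
Therefore $\mathbf R/(x_i^{h+1})\to\mathbf R\otimes_{\mathbf A}F(X_+,E)$ is a split monomorphism. The $x_i^{h+1}$ form a regular sequence in $\cR$. So an element of $\pi_0\mathbf A$ that vanishes in $E^0(X)$ also vanishes in $\cR/(x_i^{h+1})$.

Up to a unit, $z_r$ restricts on $X$ to the Euler class of $\zeta_r$, which comes from $BA$. A product of $m$ such Euler classes vanishes on the $(2m-1)$-skeleton of $BA$. The claim follows.
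\end{proof}

For fixed $m$, define
\[
\mu_j:=\min\{\nu\langle f\rangle\mid f\in\Phi^j(z)^m\}.
\]
This is non-decreasing in $j$.

\begin{lemma}\label{detect}
If $\mu_J$ is finite and $J\ge\mu_J+2^k(\mu_J-\mu_0)$, then $\sigma_k(2h+1)\ge2m$.
\end{lemma}

\begin{proof}
Consider the finite sum $\Lambda(f)=\sum_{i\ge0}2^{-i-1}\langle\Psi^if\rangle$. We have $\Lambda(x_i^{h+1}f)=0$ and $\Lambda((2-\Psi)f)=\langle f\rangle\in\Z_2$. By Proposition~\ref{algebra}, it suffices to find $f\in(z)^m$ with $\Lambda(f)\notin\Z_2$.

Let $j$ be the least element of $\{0,\dots,J\}$ at which $j-2^k\mu_j$ is maximal. Then
\[
j\ge J-2^k(\mu_J-\mu_0)\ge\mu_J\ge\mu_j.
\]
Choose $f\in(z)^m$, homogeneous of degree $kh-Dj$, with $\nu\langle\Phi^jf\rangle=\mu_j$. The terms of $\Lambda(f)$ with $i>j$ vanish. The term with $i=j$ has valuation $\mu_j-j-1<0$.

Now take $i=j-s$ with $s\ge1$, and expand $\Psi^i=(\Phi+(\Psi-\Phi))^i$. For degree reasons, only summands with at most $Ds$ factors $\Psi-\Phi$ contribute. So $\nu\langle\Psi^if\rangle\ge\mu_{j'}$, where $j'=\max\{0,j-2^ks\}<j$. The choice of $j$ gives $2^k(\mu_j-\mu_{j'})<j-j'\le2^ks$. Hence this term has valuation greater than $\mu_j-j-1$, and $\Lambda(f)\notin\Z_2$.
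\end{proof}

\subsection{Integration by parts}
The next lemma shows that imposing divisibility by $\Phi^J$ costs few powers of $2$.

\begin{lemma}\label{parts}
Let $J\ge1$ with $DJ\le h$, and let $m=kh-DJ-2^{k-1}-k$. Put $\lambda'=\max_{0\le s<J}\max\{\nu(s+1),\nu(h-s)\}$. Then $\mu_J\le v(0,0)+\lambda'$.
\end{lemma}

\begin{proof}
Let $\Pi=x_1\cdots x_k$, and let $\partial=\sum_i\partial/\partial x_i$. This is differentiation in $t$ with the $z_r$ fixed. Define
\[
\cD u=\Pi^{h+1}\partial(u\Pi^{-h})=\Pi\,\partial u-h\,u\,\partial\Pi.
\]
The derivative of a Laurent polynomial has no term $\Pi^{-1}$, so $\langle\cD u\rangle=0$ for every polynomial $u$.

Let $\cO$ be obtained from $\Z_{(2)}[z_2,\dots,z_k]$ by inverting the differences of distinct subset sums. For $y=t+\varphi$, we have an expansion
\[
\Pi^{-h-1}=y^{-a}\sum_{s\ge0}u_sy^s,\qquad u_s\in\cO.
\]
Here $a=h+1$ if $y$ is one of the $x_i$, and $a=0$ otherwise. The series
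\[
\Pi^h\sum_{s<J}\frac{u_s\,y^{s+1-a}}{s+1-a}\ \in\ 2^{-\lambda'}\cO[[y]]
\]
solves $\cD u\equiv1\pmod{y^J}$. This congruence depends only on $u$ modulo $y^{J+1}$. The different $y$ are comaximal in $\cO[t]$. The Chinese remainder theorem therefore gives $u,u'\in2^{-\lambda'}\cO[t]$ with
\begin{equation}\label{hermite}
1=\cD u+\Phi_1^Ju',\qquad\deg_tu<2^{k-1}(J+1).
\end{equation}
It follows that $\deg_tu'<2^{k-1}+k$. We may take $u$ and $u'$ homogeneous.

Expand homogeneous elements of $\cO[t]$ as Laurent series in the region $|z_k|\gg\dots\gg|z_2|$. The coefficients lie in $\Z_{(2)}$, since each inverted form has leading coefficient $\pm1$. For such a series $f$, let $f_+$ be the polynomial obtained by discarding the monomials with a negative exponent, and set $\langle f\rangle=\langle f_+\rangle$. The operator $\cD$ raises the exponent of each $z_r$ by at most $1$, and multiplication by $\Phi^J$ raises it by at most $DJ\le h$. By \eqref{coef}, we get $\langle\cD f\rangle=0$ and $\langle\Phi^Jf\rangle=\langle\Phi^Jf_+\rangle$.

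By Lemma~\ref{carries}~(2), there is a monomial $F=\prod z_r^{h+b_r}$ of degree $kh$ with $\nu\langle F\rangle=v(0,0)$. Multiply \eqref{hermite} by $F$, which commutes with $\cD$. This gives
\[
\langle F\rangle=\langle\Phi^Jf_+\rangle,\qquad f=u'F\,\Phi_0^{-J}.
\]
The polynomial $2^{\lambda'}f_+$ is integral, has degree $kh-DJ$, and has $t$-degree less than $2^{k-1}+k$. So it lies in $(z)^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{tech}~(A)}
Choose $h$ with $n'-1\le2h+1\le n'$. Write $\beta=\beta_k(n)$ and $\lambda=\lambda_k(n)$, and set
\[
J=\beta+(2+3\cdot2^k)\lambda,\qquad q=DJ+2^{k-1}+k,\qquad m=kh-q.
\]
Both $J$ and $q$ are $O(\log n)$. Lemmas~\ref{compare} and~\ref{parts} give $\lambda'\le\lambda$ and $\mu_J\le\beta+2\lambda$. A monomial of $(z)^m$ on which \eqref{coef} is non-zero has exponents $c_r=h+b_r$ with $h-q\le|b|\le h$. So Lemma~\ref{carries}~(1) with $j=0$ and \eqref{kummer} give $\mu_0\ge v(q,0)\ge\beta-\lambda$. Lemma~\ref{detect} now applies, and
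\[
\sigma_k(n')\ge2m=kn'-(2^{k+1}-2)\beta-O(\lambda).\tag*{\qed}
\]

\section{Homotopical aspects}\label{sec:homotopy}

A Borel $G$-spectrum is a local system of spectra on $BG$. For a complex representation $V$ of $G$, the Euler class $e(V)\colon S^0\to S^V$ is induced by the origin. It acts on homotopy orbits by the maps $Y_{hG}\to(S^V\wedge Y)_{hG}$.

\subsection{Working modulo Adams filtration}
Let $H=H\F_2$ and fix $l\ge1$. Consider the cosimplicial commutative ring spectrum $\mathcal H^\bullet=\tau_{\le2^l}(H^{\wedge\bullet+1})$. For a cosimplicial spectrum $C^\bullet$, put
\[
R_K(C^\bullet):=\pi_0\Tot\tau_{[0,K)}C^\bullet,
\]
where the Postnikov truncation is taken termwise. For $f\le K$, let $\Fil^f$ be the kernel of $R_K\to R_f$. Equivalently, it is the image of $\pi_0\Tot\tau_{[f,K)}C^\bullet$. Set $\Fil^f=0$ for $f>K$.

For a spectrum $Y$, write $R_K(Y)=R_K(Y\wedge\mathcal H^\bullet)$. For a virtual complex representation $V$, write $R_K^V=R_K((S^V\wedge\mathcal H^\bullet)^{hG})$. We use four properties of these groups.

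\smallskip\noindent\textbf{(R1)} The $R_K^V$ form a commutative graded ring containing the Euler classes. It acts by cap products $R_K^V\otimes R_K(Y_{hG})\to R_K((S^V\wedge Y)_{hG})$, naturally in $Y$. Filtrations add under products, and $2\in\Fil^1$.

This holds because the Whitehead tower and $\Tot$ are lax symmetric monoidal. No signs occur, since unitary groups are connected.

\smallskip\noindent\textbf{(R2)} Let $\theta\in\Fil^fR_K^V$. A relation $e(W)=\sum\theta_ie(W_i)$ in $R_{K-f}$, with $\theta_i\in\Fil^{f_i}$, yields a relation $\theta e(W)=\sum\theta_i'e(W_i)$ in $R_K$, with $\theta_i'\in\Fil^{f+f_i}$.

To see this, lift $\theta$ to $\tau_{[f,K)}$ and use the pairing $\tau_{[f,K)}\wedge\tau_{[0,K-f)}\to\tau_{[f,K)}$.

\smallskip\noindent\textbf{(R3)} For $K\ge1$ and $\theta\in R_K^V$, both $2\theta$ and $\theta^2$ lift to $R_{K+1}$.

Indeed, the obstruction to lifting is a connecting homomorphism $\partial$ with values in the $\F_2$-vector space $H^{K+1}(\pi_KC^\bullet)$. It satisfies the Leibniz rule, as for any pairing of filtered spectra. The image $\bar\theta\in R_1=H^0(\pi_0C^\bullet)$ is a $0$-cocycle, so it commutes with $\partial\theta$. Hence $\partial(\theta^2)=2\bar\theta\,\partial\theta=0$.

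\smallskip\noindent\textbf{(R4)} Let $Y$ be $(-d)$-connective, with $d+K\le2^l$. A class in $\pi_0Y$ that vanishes in $R_K(Y)$ has Adams filtration at least $K$. If $Y$ has finite type and $\Ext^{s,s}(H^*Y,\F_2)=0$ for $s\ge f$, then $\Fil^fR_K(Y)=0$.

In this range, $\mathcal H^\bullet$ can be replaced by $H^{\wedge\bullet+1}$. A class vanishing in $R_K(Y)$ then lifts to $\Tot\tau_{\ge K}$. It dies in the partial totalization $\Tot_{K-1}$, because $\Tot_{K-1}\tau_{\ge K}$ is $1$-connective. The second assertion follows by filtering $\tau_{[f,K)}$ by its layers.

\subsection{A binomial theorem for Euler classes}

\begin{proposition}\label{pascal}
Let $\chi,\psi$ be characters of $G$, and let $j>l$. In $R_{j-l}$ there is a relation
\[
e(2^j\cdot\chi\psi)=\sum_{i=0}^{2^j}\theta_i\,e\big(i\chi+(2^j-i)\psi\big),\qquad\theta_i\in\Fil^{\nu\binom{2^j}i}.
\]
\end{proposition}

\begin{proof}
We also show that $\theta_i=0$ unless $2^l$ divides $i$, and that each $\theta_i$ lifts to $R_{j-l+1}$.

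The Stiefel--Whitney classes of $2^l(\chi\psi-\chi)$ and of $2^l(\chi\psi-\psi)$, and of their negatives, vanish in degrees $1$ to $2^l$. So the corresponding mod $2$ Thom classes are annihilated by the Steenrod operations of those degrees. This means that they lie in $R_1$. Since $c_1(\chi\psi)^{2^l}=c_1(\chi)^{2^l}+c_1(\psi)^{2^l}$ modulo $2$, we get
\[
e(2^l\cdot\chi\psi)=\theta e(2^l\chi)+\theta'e(2^l\psi)\quad\text{in }R_1.
\]
Squaring and applying (R3) gives the case $j=l+1$.

Assume the claim for $j$, put $K=j-l$, and lift the $\theta_i$ to $R_{K+1}$. The non-zero ones keep their filtration bounds, as these are at most $K$. In $R_{K+1}$, the two sides of the relation differ by some $\eta\in\Fil^K$. By (R1), $2\eta=\eta^2=0$, so the two sides have equal squares. This is the relation for $j+1$, with coefficients
\[
\theta_{p/2}^2+\sum_{i<i',\ i+i'=p}2\theta_i\theta_{i'},
\]
where the first term is absent for odd $p$. These lift to $R_{K+2}$ by (R3). They have the required filtration, by $\nu\binom{2^{j+1}}{2i}=\nu\binom{2^j}i$ and by \eqref{vander} with $c=c'=2^j$.
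\end{proof}

\subsection{Euler classes and vanishing lines}
Let $\Gamma\cong(\Z/2)^r$ be a quotient of $G$, with $r\ge1$. Let $\rho_\Gamma$ be the sum of the non-trivial characters of $\Gamma$.

\begin{proposition}\label{line}
There are constants $N$ and $c$ with the following property. Let $Y$ be a $(-d)$-connective Borel $G$-spectrum of finite type. Then
\[
e(N\rho_\Gamma)\colon Y_{hG}\longrightarrow(S^{N\rho_\Gamma}\wedge Y)_{hG}
\]
factors $2$-locally through a $(-d-c)$-connective spectrum $Y'$ of finite type such that
\[
\Ext^{s,s}(H^*Y',\F_2)=0\quad\text{whenever }(2^{r+1}-2)s\ge d+c.
\]
\end{proposition}

\begin{proof}
We localize at $2$.

\emph{Step 1: a finite $\Gamma$-spectrum.} Consider the $\Gamma$-manifold
\[
Z_0=P(\R[\Gamma]\oplus\R[\Gamma])\ \sqcup\ \C P(\C\oplus\C[\Gamma])=P^{2^{r+1}-1}\sqcup\C P^{2^r}.
\]
Its fixed set consists of $2^r$ circles, a $2$-sphere, and $2^r-1$ points. Thus $Z_0$ and its fixed set have the same total Betti number $a=2^{r+1}+2^r+1$.

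Let $b=a(a+1)/2$. The hook lengths of the partition $(a,a-1,\dots,1)$ are odd. So its normalized Young symmetrizer is an idempotent $\epsilon\in\Z_{(2)}[\Sigma_b]$. For an $\F_2$-vector space $U$, we have $\epsilon U^{\otimes b}\ne0$ if and only if $\dim U\ge a$. This follows from the same fact over $\mathbb Q$, because the rank of an idempotent is unchanged by reduction modulo $2$.

Put $Z=Z_0^b$, and let $W$ be the summand of the Borel $\Gamma$-spectrum $\Sigma^\infty Z_+$ defined by $\epsilon$.

\emph{Step 2: a vanishing line for $W$.} Let $P_t^s$, with $s<t$, be a Milnor basis element of degree $2^s(2^t-1)<2^{r+1}-1$. Then either $s=0$ and $t\le r$, or $s\ge1$ and $s+t\le r+1$. Let $u\in U=H^*Z_0$ be the degree one generator in the first case. In the second case, let it be the $2^{s-1}$-st power of the generator of $H^2(\C P^{2^r})$. In both cases $P_t^su=u^{2^t}\ne0$.

The coproduct of $P_t^s$ is primitive apart from terms involving the operations $Sq(0,\dots,0,i)$, with $0<i<2^s$ in position $t$. These operations annihilate $u$ and $u^{2^t}$. Filter $U$ by starting with the span of these two classes and then adding one degree at a time from the top. The intermediate operations lower this filtration. So $P_t^s$ acts as a derivation on $(\mathrm{gr}\,U)^{\otimes b}$, and it acts non-trivially on $\mathrm{gr}\,U$. Its homology on $\mathrm{gr}\,U$ has dimension less than $a$. By the K\"unneth formula, $\epsilon(\mathrm{gr}\,U)^{\otimes b}$ is $P_t^s$-acyclic, and hence so is $H^*W$.

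The vanishing theorem of \cite{AD,MW} says that acyclicity for all these $P_t^s$ gives a constant $c_0$ with
\begin{equation}\label{AD}
\Ext^{s,s+p}(H^*W,\F_2)=0\quad\text{for }p<(2^{r+1}-2)s-c_0.
\end{equation}

\emph{Step 3: factoring the Euler class.} Let $\iota\colon F\to Z$ be the inclusion of the fixed set, and let $N>\dim Z$. The cells of $Z/F$ have proper isotropy groups, and $e(\rho_\Gamma)$ is null on every proper subgroup. By induction over skeleta, $e(N\rho_\Gamma)$ annihilates the attaching map $\Sigma^{-1}Z/F\to F_+$. Hence there is a stable map $\gamma\colon Z_+\to S^{N\rho_\Gamma}\wedge F_+$ with $\gamma\iota=e(N\rho_\Gamma)$.

The spectrum $\Sigma^\infty F_+$ is a wedge of spheres, and $\epsilon$ is non-zero on its mod $2$ homology. So there are maps $\phi\colon S^p\to F_+$ and $\phi'\colon F_+\to S^p$ with $\phi'\epsilon\phi=1$. Since $\iota$ commutes with $\epsilon$, we have $\phi'\gamma\epsilon\iota\phi=e(N\rho_\Gamma)\wedge S^p$. Thus $e(N\rho_\Gamma)$ factors through $\Sigma^{-p}W$. We take $Y'=\Sigma^{-p}(Y\wedge W)_{hG}$.

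\emph{Step 4: passing to $Y'$.} The cohomology of each component of $Z$ is generated by characteristic classes of equivariant line bundles. By the Leray--Hirsch argument, $H\wedge Z_+$ is a sum of shifts of $H$ with trivial action. Filter $Y$ by free $G$-cells, starting in dimension $-d$. The resulting spectral sequence for $H^*((Y\wedge Z_+)_{hG})$ collapses at $E_2$, and so does its retract for $W$. Hence $H^*Y'$ is filtered by submodules whose quotients are sums of shifts $\Sigma^iH^*W$ with $i\ge-d-p$, finitely many for each $i$. The claim follows from \eqref{AD}.
\end{proof}

\section{The upper bound for $\TC_k$}\label{sec:upper}

Let $k\ge3$. We choose one $N$ for which Proposition~\ref{line} holds for both $\Gamma=A$ and $\Gamma=G$. Write $\rho_G=\rho_A+\rho'$, where $\rho'$ is the sum of the odd characters. We use the notation of Section~\ref{sec:digits}.

\begin{proposition}\label{upper}
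There is a constant $c$, depending only on $k$, with the following property. Let $n=2h+1$, and let $d,q,l,j$ be non-negative integers with $d<n$ and $j>l\ge1$. Put $f=v(q,j)$ and $K=j-l-1+f$. Assume that
\[
q\ge d+c,\qquad2^l\ge d+K+c,\qquad(2^{k+1}-2)f\ge d+c,\qquad(2^k-2)K\ge d+c.
\]
Then $\sigma_k(n)<kn-d$.
\end{proposition}

We will divide the obstruction by Euler classes of even characters geometrically. We will then divide it by those of odd characters, but only modulo filtration $K$. The vanishing line for $G$ removes the main term, and the one for $A$ removes the remainder.

\begin{proof}
Put $m=kn-d$ and $X=(P^n)^k$.

\emph{Step 1: the obstruction.} Let $\mathcal E$ be the preimage in $EA$ of the $(m-1)$-skeleton of $BA$. It is $(m-2)$-connected. We need a section of the bundle over $X$ with fiber $\mathcal E$. Let $I_m$ be the cofiber of $\mathcal E_+\to S^0$, which is $m$-connective. Since $\dim X\le2m-3$, a section exists if the stable Euler class vanishes \cite[\S3]{KW}. This class is the element $o$ of the twisted cohomotopy group $\pi_0\Gamma(X;I_m)$ given by $S^0\to I_m$, where $\Gamma(X;-)$ denotes the spectrum of sections. It vanishes on the cover $(S^n)^k$, so by transfer it is $2$-power torsion. We may therefore localize at $2$.

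For a virtual representation $V$, put
\[
\T(V)=(S^{V+\R^k}\wedge I_m)_{hG}.
\]
Let $U_X=(h+1)\sum_i\xi_i$, so that $TX\oplus\R^k\cong U_X$. Poincar\'e duality and the map $X\to BG$ give a homomorphism $\pi_0\Gamma(X;I_m)\to\pi_0\T(-U_X)$. It is an isomorphism, since $d<n$. It sends $o$ to the image of the fundamental class of $X$.

\emph{Step 2: fundamental classes.} The \emph{index} of a non-trivial character is the largest $i$ such that it involves $\xi_i$. Let $U=\sum_iU_i$ be a sum of non-trivial characters, grouped by index. Then $G$ acts freely on $\prod_iS(U_i)$. Indeed, if $i$ is the first index with $\xi_i(\gamma)=-1$, then $\gamma\in G$ acts antipodally on $S(U_i)$.

The quotient $X(U)$ is a closed manifold, empty if some $U_i=0$, whose stable tangent bundle is $U-\R^k$. Let $[U]\in\pi_0\T(-U)$ be the image of its fundamental class. The submanifold $X(U)\subset X(U+\chi)$ is the transverse zero set of a section of $\chi$. Hence
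\begin{equation}\label{cap}
e(\chi)\,[U+\chi]=[U].
\end{equation}
Set $U=U_X+2N\rho_A$. Then $o=[U_X]=e(2N\rho_A)[U]$.

\emph{Step 3: changing coordinates.} Choose $M\ge j$ with $M\ge K+l+\log h+2$, and put $w=2^M-h-1$. Then $w\bmod2^i=w_i$ for $i\le M$. For $i\le M$ and a tuple $b$ with $0\le b_r\le w-w_i$, define
\[
U_{i,b}=(h+1-|b|)\,\xi_1+\sum_{r=2}^k(h+1+w_i+b_r)\,\zeta_r+2N\rho_A.
\]
We interpret $[U_{i,b}]$ as $0$ if $|b|>h$, which is consistent with \eqref{cap}.

For $|b|\le h$, the manifold $X(U_{i,b})$ is the product of a projective space and a manifold $X'$ through which the map to $BA$ factors. The dimension of $X'$ is
\[
(k-1)n+2(k-1)w_i+2|b|+4N(2^{k-1}-1).
\]
If $|b|<h-q-(k-1)w_i$ and $c$ is large enough, this is less than $m$. The map to $BA$ then deforms into the $(m-1)$-skeleton, so $[U_{i,b}]=0$.

Call $b$ \emph{admissible at level $i$} if $h-q-(k-1)w_i\le|b|\le h$. We have shown that $[U_{i,b}]=0$ for all other $b$. For admissible $b$, Lemma~\ref{carries}~(1) and \eqref{kummer} give
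\begin{equation}\label{weight}
f_i(b):=\sum_r\nu\binom{w-w_i}{b_r}\ \ge\ v(q,i).
\end{equation}
We claim that, for $j\le i\le M$, there is a relation in $R_K(\T(-U))$ of the form
\begin{equation}\label{expand}
[U]=\sum_{b\text{ admissible}}\theta_b\ e\Big(w_i\sum_{r\ge2}\xi_r\Big)\,[U_{i,b}],\qquad\theta_b\in\Fil^{f_i(b)}.
\end{equation}
Each coefficient lies in the degree that makes the formula homogeneous.

For $i=M$, start from $[U]=e(2^M\sum\zeta_r)\,[U+2^M\sum\zeta_r]$, and expand each $e(2^M\zeta_r)$ by Proposition~\ref{pascal}, using $\zeta_r=\xi_1\xi_r$. A term containing $e(s\xi_1)$ with $0<s\le h$ has filtration $M-\nu(s)\ge K$, so it vanishes. A term with $s>h$ annihilates the fundamental class. Only a multiple of $e(2^M\sum_{r\ge2}\xi_r)$ remains. By \eqref{cap}, this gives \eqref{expand} with the single tuple $b=0$.

Now assume \eqref{expand} at level $i+1$, with $j\le i<M$. If $w_{i+1}=w_i$, there is nothing to do. Otherwise $w_{i+1}=w_i+2^i$, and we expand the factors $e(2^i\xi_r)$ in turn, using $\xi_r=\xi_1\zeta_r$. By \eqref{weight},
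\[
K-f_{i+1}(b)\le K-v(q,i+1)\le K-f+(i+1-j)=i-l.
\]
So the relation of Proposition~\ref{pascal}, which holds in $R_{i-l}$, is precise enough for (R2) to apply. By \eqref{cap}, the term indexed by $s=(s_2,\dots,s_k)$ turns $[U_{i+1,b}]$ into $[U_{i,b+s}]$. Its coefficient has filtration at least
\[
f_{i+1}(b)+\sum_r\nu\binom{2^i}{s_r}\ \ge\ f_i(b+s).
\]
Here we used \eqref{vander} and the fact that $\binom{w-w_i}{2^i}$ is odd. Discarding the inadmissible tuples proves the claim.

\emph{Step 4: the two vanishing lines.} Take $i=j$ in \eqref{expand}, and write $[U_{j,b}]=e(N\rho')[U_{j,b}+N\rho']$. By \eqref{weight}, we obtain
\[
[U]=e(N\rho')\,\omega\quad\text{in }R_K(\T(-U)),\qquad\omega\in\Fil^fR_K(\T(-U-N\rho')).
\]
The spectra $\T(-U-N\rho')$ and $\T(-U+N\rho_A)$ are homotopy orbits of $(-d-O(1))$-connective Borel $G$-spectra of finite type. So, for $c$ large enough, (R4) applies to them and to the spectra $Y'$ supplied by Proposition~\ref{line}.

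That proposition for $\Gamma=G$ and the inequality $(2^{k+1}-2)f\ge d+c$ give $e(N\rho_G)\omega=0$. Thus the homotopy class $e(N\rho_A)[U]$ vanishes in $R_K$, and it has Adams filtration at least $K$.

Now use the proposition for $\Gamma=A$, which has rank $k-1$. Since $(2^k-2)K\ge d+c$, the group $\pi_0Y'$ has no non-zero element of Adams filtration at least $K$. Hence $o=e(N\rho_A)\,e(N\rho_A)[U]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech}~(B)]
Let $n$ be large and $\lambda=\lambda_k(n)$. We may assume that $j\le\log n+1$, since otherwise $\beta_k(n;j)=0$. Choose $h$ with $n'\le2h+1\le n'+1$, and put
\[
q=\lfloor(\log n)^2/3\rfloor,\qquad l=\lceil2\log\log n\rceil,\qquad j'=\max\{j,\,l+1\}.
\]
Let $f=v(q,j')$ and $K=j'-l-1+f$. By Lemma~\ref{compare},
\[
f\ge\beta_k(n;j)-O(\lambda),\qquad K\ge j+\beta_k(n;j)-O(\lambda),
\]
and both $f$ and $K$ are $O(\log n)$. Set
\[
d=\min\{(2^{k+1}-2)f,\ (2^k-2)K\}-c.
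\]
If $d<0$, the assertion follows from $\sigma_k(n')\le kn'$. Otherwise, $d=O(\log n)$ and the hypotheses of Proposition~\ref{upper} hold with $j'$ in place of $j$. Therefore
\[
\sigma_k(n')\le\sigma_k(2h+1)<k(n'+1)-d,
\]
which gives (B).
\end{proof}

\end{document}
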